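\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mod}{\mathrm{Mod}^{\circ}_{k,\Lambda}}
\DeclareMathOperator{\mob}{mob}

\begin{document}

\title[Generators of the NL cone]{A short proof of effective generation for cones of Noether--Lefschetz divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J15, 14C22, 11F30.}
\keywords{Heegner divisors, effective cones, vector-valued modular forms.}

\begin{abstract}
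Barros, Beri, Flapan, and Williams bounded the discriminants of the divisors needed to generate the Heegner cone and the NL cone of an orthogonal modular variety. We give a short proof of their theorem, in which the estimate for cusp forms uses only the substitution $\tau\mapsto-1/\tau$ and Hecke's trivial bound. The resulting bound is a closed formula in the rank and the discriminant of the lattice, and it holds in every dimension $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Effective divisors on a moduli space are usually hard to classify, and a first step is to describe the cone spanned by those that come from the moduli problem. On the moduli space $\mathcal{F}_{2d}$ of quasi-polarized K3 surfaces of degree $2d$, these are the Noether--Lefschetz divisors. More generally, an even lattice $\Lambda$ of signature $(2,n)$ defines a modular variety $X=\mathcal{D}/\widetilde{\mathrm{O}}^+(\Lambda)$, which carries Heegner divisors $H_{-m,\mu}$ and primitive Heegner divisors $P_{-m,\mu}$. The former span the Heegner cone $\Eff^H(X)\subset\Pic_\Q(X)$, and the latter span the NL cone $\Eff^{NL}(X)$.

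Peterson \cite{Pet15} asked whether $\Eff^{NL}(\mathcal{F}_{2d})$ is finitely generated. Bruinier--M\"oller \cite{BM19} proved that both cones are finitely generated whenever $n\geq 3$ and $\Lambda$ splits off two hyperbolic planes. For $n\geq4$, Barros--Beri--Flapan--Williams \cite[Theorem 1.1]{BBFW26} made this effective: they found explicit bounds $\Xi$ and $\Omega$ for the indices $m$ needed to generate the two cones. Their bounds depend on the weight $k=1+n/2$, the discriminant of $\Lambda$, and the principal part of an auxiliary weakly holomorphic modular form. The related question of generating $\Pic_\Q(X)$ as a vector space is treated in \cite{BHK26}.

We prove the theorem of \cite{BBFW26} in the following form. Let $D=|\Lambda^\vee/\Lambda|$, let $Q(v)=\langle v,v\rangle/2$, and let $N$ be any positive integer such that $NQ$ is integral on $\Lambda^\vee$. The best choice is the level of $\Lambda$. The choice $N=2D$ is always allowed, since $D\Lambda^\vee\subset\Lambda$.

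\begin{theorem}\label{thm:main}
Suppose that $n\geq3$ and that $\Lambda$ splits off two hyperbolic planes. Put
\begin{equation}\label{eq:Omega}
\Omega=\left\lceil\left(10\,D\,\Gamma(k)\,e^{\sqrt3\pi/N}\Big(\frac{N}{3\pi^2}\Big)^{k/2}\right)^{2/(k-2)}\right\rceil .
\end{equation}
\begin{enumerate}
\item The divisors $H_{-m,\mu}$ with $0<m\leq\Omega$ generate $\Eff^H(X)$.
\item The divisors $P_{-m,\mu}$ with $0<m\leq\Omega$ generate $\Eff^{NL}(X)$.
\end{enumerate}
\end{theorem}

With $N=2D$ the bound depends only on $k$ and $D$, so this contains \cite[Theorem 1.1]{BBFW26}, with $\Xi=\Omega$. It also covers $n=3$. The variant for lattices splitting off a single hyperbolic plane is given in Remark \ref{rem:oneU}.

As in \cite{BM19,BBFW26}, we turn divisors into Fourier coefficients and use that an Eisenstein series $E$ has larger coefficients, asymptotically, than any cusp form. The difficulty is to say when $E$ takes over. In \cite[Section 3]{BBFW26}, cusp form coefficients are bounded by the Petersson norm through Poincar\'e series, Kloosterman sums and Bessel functions. That norm is compared with coordinates in a special rational basis, and the weakly holomorphic form gives a polytope whose inradius enters the final bound. Weight $3$ requires a separate argument with a Deligne-type estimate.

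We replace all of these steps by Lemmas \ref{lem:positive} and \ref{lem:Hecke}. Let $f$ be a cusp form, and let $t$ be the least number for which $f-tE$ has no negative coefficient apart from its constant term. The substitution $\tau\mapsto-1/\tau$ bounds $f$ by an explicit multiple of $t$. Hecke's argument then shows that the coefficient which determines $t$ has index at most $\Omega$, and the theorem follows by duality. Because the nonconstant coefficients of $f-tE$ all have the same sign, no tail of a Fourier series has to be estimated.

Using $\tau\mapsto-1/\tau$ to bound a form with nonnegative coefficients is not new. The closest instance we know is due to Jenkins--Rouse \cite{JR25}, who use it to prove a ``nonnegativity Sturm bound'' for scalar forms of weight divisible by $4$. In our setting the transformation law has the opposite sign, as it does for the series $E_6$ in the work of Cohn--Gon\c{c}alves \cite{CG19}, and this makes the bound immediate.

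\subsection{Applications to moduli}
For $\mathcal{F}_{2d}$ with $d\leq10$, formula \eqref{eq:Omega} gives smaller values than those tabulated in \cite{BBFW26}. For generalized Kummer fourfolds of degree $2$ and divisibility $1$, it shows that a finite computation reported there already determines the NL cone. See Sections \ref{ss:K3} and \ref{ss:Kum}. The bounds of \cite{BBFW26} require a computation for each lattice, and we do not claim that \eqref{eq:Omega} is always the smaller one.

\section{Preliminaries}

Throughout, $\Lambda=U^{\oplus2}\oplus L$ is even of signature $(2,n)$ with $n\geq3$, where $U$ is the hyperbolic plane. Thus $\Lambda$ has rank $2k>4$ and $L$ has rank $2k-4$. We write $D(\Lambda)=\Lambda^\vee/\Lambda=L^\vee/L$ and
\[
I=\{(m,\mu)\in\Q_{>0}\times D(\Lambda)\mid m+Q(\mu)\in\Z\}.
\]
Note that $(1,0)\in I$, and that $Nm\in\Z$ for all $(m,\mu)\in I$. Divisors and Fourier coefficients indexed by a pair $(m,\mu)\notin I$ with $m>0$ are zero.

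\subsection{Heegner and NL divisors}
Let $\mathcal{D}$ be a connected component of $\{[Z]\in\mathbb{P}(\Lambda_\C)\mid\langle Z,Z\rangle=0,\ \langle Z,\overline Z\rangle>0\}$. The group $\widetilde{\mathrm{O}}^+(\Lambda)$ consists of the isometries of $\Lambda$ that preserve $\mathcal{D}$ and induce the identity on $D(\Lambda)$. For $(m,\mu)\in I$, the sum of the hyperplanes $v^\perp\cap\mathcal{D}$ over all $v\in\mu+\Lambda$ with $Q(v)=-m$ descends to the divisor $H_{-m,\mu}$ on $X$. Keeping only those $v$ that are primitive in $\Lambda^\vee$ gives $P_{-m,\mu}$. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, the $P_{-m,\mu}$ are, up to multiplicity, the irreducible components of the Heegner divisors.

Sorting vectors by their divisibility in $\Lambda^\vee$ gives the finite sums
\begin{equation}\label{eq:HP}
H_{-m,\mu}=\sum_{r\geq1}\sum_{r\sigma=\mu}P_{-m/r^2,\sigma},\qquad
P_{-m,\mu}=\sum_{r\geq1}\mob(r)\sum_{r\sigma=\mu}H_{-m/r^2,\sigma},
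\end{equation}
where $\sigma$ runs through $D(\Lambda)$ and $\mob$ is the M\"obius function; see \cite[Section 4]{BM19}.

\subsection{Modular forms and the rational Picard group}
We use holomorphic modular forms $F=\sum_\mu F_\mu\mathfrak{e}_\mu$ of weight $k$ for the Weil representation of $\Lambda(-1)$ on $\C[D(\Lambda)]$, as defined in \cite[Section 4]{Bor98}. We need two properties of such forms. First, the representation is unitary for the norm $|\cdot|$ in which the $\mathfrak{e}_\mu$ are orthonormal. Hence $y^{k/2}|F(\tau)|$, where $\tau=x+iy$, is invariant under $\mathrm{SL}_2(\Z)$. Second, the transformation law includes the identity
\[
F_0(-1/\tau)=\tau^k\,\frac{e^{2\pi i(2-n)/8}}{\sqrt D}\sum_\mu F_\mu(\tau).
\]
Since $i^k=e^{2\pi i(2+n)/8}$, at $\tau=iy$ this reads
\begin{equation}\label{eq:S}
\sum_\mu F_\mu(iy)=-\sqrt D\,y^{-k}F_0(i/y).
\end{equation}

The form $F$ is an \emph{almost cusp form} if its Fourier expansion has the shape
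\[
F=c_{0,0}(F)\,\mathfrak{e}_0+\sum_{(m,\mu)\in I}c_{m,\mu}(F)\,e^{2\pi im\tau}\mathfrak{e}_\mu,
\]
and a \emph{cusp form} if moreover $c_{0,0}(F)=0$. Almost cusp forms with rational coefficients make up a finite-dimensional $\Q$-vector space $\Mod$. They are related to divisors by Borcherds' modularity theorem.

\begin{theorem}[\cite{Bor99,McG03}]\label{thm:Borcherds}
There is a $\Q$-linear map $\varphi\colon(\Mod)^\vee\to\Pic_\Q(X)$ with $\varphi(c_{m,\mu})=H_{-m,\mu}$ for all $(m,\mu)\in I$.
\end{theorem}

We will not need to know that $\varphi$ is injective or surjective. By \eqref{eq:HP}, the functional
\[
c^*_{m,\mu}=\sum_{r\geq1}\mob(r)\sum_{r\sigma=\mu}c_{m/r^2,\sigma}
\]
satisfies $\varphi(c^*_{m,\mu})=P_{-m,\mu}$.

\subsection{The Eisenstein series}
For a prime $p$, normalize the Haar measure on $\Lambda\otimes\Q_p$ so that $\Lambda_p=\Lambda\otimes\Z_p$ has volume $1$. For $m\in\Q_{>0}$, the \emph{local density} of a compact open set $W\subset\Lambda_p^\vee$ is
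\[
\beta_p(m,W)=\lim_{\nu\to\infty}p^{\nu}\operatorname{vol}\{v\in W\mid Q(v)+m\in p^\nu\Z_p\}.
\]
The sequence is eventually constant, by Hensel's lemma. The density is nonnegative and additive in $W$. For an integer $r\geq1$, the substitution $v\mapsto rv$ gives
\begin{equation}\label{eq:scale}
\beta_p(m,rW)=|r|_p^{2k-2}\,\beta_p(m/r^2,W).
\end{equation}

\begin{theorem}[Bruinier--Kuss \cite{BK01}]\label{thm:BK}
The Eisenstein series $E$ of weight $k$ attached to $\mathfrak{e}_0$, normalized by $c_{0,0}(E)=1$, lies in $\Mod$. For $(m,\mu)\in I$ its coefficients are given by the absolutely convergent product
\begin{equation}\label{eq:BK}
-c_{m,\mu}(E)=\kappa\,m^{k-1}\prod_p\beta_p(m,\mu+\Lambda_p),\qquad\text{where}\quad\kappa=\frac{(2\pi)^k}{\sqrt D\,\Gamma(k)}.
\end{equation}
\end{theorem}

See also \cite[Section 2]{Tay20} for this way of writing the formula. If $m>0$ and $(m,\mu)\notin I$, then one local factor vanishes, so \eqref{eq:BK} remains true. Neither Theorem \ref{thm:Borcherds} nor Theorem \ref{thm:BK} requires $\Lambda$ to split off hyperbolic planes.

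\section{Generators of the NL cone}

We begin with a lower bound for the Eisenstein series. The estimate $1-p^{-2}$ for the local densities appears in \cite[Section 2]{BM19}. We note that primitive vectors alone account for it, which lets us treat both cones at once.

\begin{lemma}\label{lem:Eis}
For all $(m,\mu)\in I$ we have
\[
-c_{m,\mu}(E)\geq-c^*_{m,\mu}(E)\geq\frac{6}{\pi^2}\,\kappa\,m^{k-1}.
\]
\end{lemma}

\begin{proof}
Put $W_p=\mu+\Lambda_p$. For $r\geq1$, the set $W_p\cap r\Lambda_p^\vee$ is the disjoint union of the sets $r(\sigma+\Lambda_p)$ over the solutions $\sigma\in\Lambda_p^\vee/\Lambda_p$ of $r\sigma=\mu$. Since $D(\Lambda)=\bigoplus_p\Lambda_p^\vee/\Lambda_p$ and $\prod_p|r|_p=1/r$, equations \eqref{eq:scale} and \eqref{eq:BK} give
\[
-\sum_{r\sigma=\mu}c_{m/r^2,\sigma}(E)=\kappa\,m^{k-1}\prod_p\beta_p(m,W_p\cap r\Lambda_p^\vee).
\]
The density $\beta_p(m,W_p\cap p\Lambda_p^\vee)$ vanishes unless $p\mid Nm$. Inclusion--exclusion over these finitely many primes yields
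\[
-c^*_{m,\mu}(E)=\kappa\,m^{k-1}\prod_p\beta_p(m,W_p\setminus p\Lambda_p^\vee).
\]
Comparing with \eqref{eq:BK} proves the first inequality.

For the second, write $v\in W_p$ as $(a,b,w)$ with $a,b\in\Z_p^2$ and $w\in\mu+L\otimes\Z_p$, so that $Q(v)=a\cdot b+Q(w)$ and $Q(w)+m\in\Z_p$. The vectors with $a\notin p\Z_p^2$ form a subset of $W_p\setminus p\Lambda_p^\vee$ of volume $1-p^{-2}$. For each such $a$, the homomorphism $b\mapsto a\cdot b$ maps $\Z_p^2$ onto $\Z_p$. So for fixed $a$ and $w$, the condition $Q(v)+m\in p^\nu\Z_p$ holds for a set of $b$ of volume exactly $p^{-\nu}$. The factor at $p$ is therefore at least $1-p^{-2}$, and $\prod_p(1-p^{-2})=6/\pi^2$.
\end{proof}

Call an almost cusp form $F$ \emph{nonnegative} if its coefficients are real and $c_{m,\mu}(F)\geq0$ for all $(m,\mu)\in I$. No sign condition is imposed on the constant term. For example, $-E$ is nonnegative. We measure almost cusp forms at the height $y=\sqrt3/2$ of the corners of the standard fundamental domain, setting
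\[
\|F\|=\sum_{(m,\mu)\in I}|c_{m,\mu}(F)|\,e^{-\sqrt3\pi m}.
\]
The key point is that a nonnegative form is controlled by its constant term.

\begin{lemma}\label{lem:positive}
If $F$ is nonnegative and $c_{0,0}(F)=-t$, then $t\geq0$ and
\[
\|F\|\leq 2t\sqrt D\,(4/3)^{k/2}.
\]
\end{lemma}

\begin{proof}
Take $y=\sqrt3/2$ in \eqref{eq:S}. The left side is $\|F\|-t$, and on the right side $F_0(i/y)\geq-t$. Hence $\|F\|\leq t\big(1+\sqrt D\,(4/3)^{k/2}\big)$, which gives both claims.
\end{proof}

The next lemma is Hecke's trivial bound with the constant kept track of. Compare the quantitative Sturm bounds in \cite[Section 12]{Pol24}.

\begin{lemma}\label{lem:Hecke}
Let $f$ be a cusp form, let $(m,\mu)\in I$, and let $\ell$ be $c_{m,\mu}$ or $c^*_{m,\mu}$. Then
\[
|\ell(f)|\leq\frac{15}{\pi^2}\,e^{\sqrt3\pi/N}(Nm)^{k/2}\,\|f\|.
\]
\end{lemma}

\begin{proof}
Put $B=e^{\sqrt3\pi/N}\|f\|$. For $u>0$ let $h(u)=\max_{y>0}y^{k/2}e^{-2\pi uy}$, so that $h(u)=h(1)u^{-k/2}$. All exponents in the Fourier expansion of $f$ are at least $1/N$. Hence for $y\geq\sqrt3/2$ we have
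\[
y^{k/2}|f(\tau)|\leq y^{k/2}e^{-(2\pi y-\sqrt3\pi)/N}\,\|f\|\leq B\,h(1/N).
\]
By $\mathrm{SL}_2(\Z)$-invariance, $y^{k/2}|f(\tau)|\leq B\,h(1/N)$ on the whole upper half-plane. For $u\in\frac1N\Z_{>0}$, the vector $c_u(f)=\sum_\sigma c_{u,\sigma}(f)\mathfrak{e}_\sigma$ satisfies
\[
e^{-2\pi uy}c_u(f)=\frac1N\int_0^Nf(x+iy)e^{-2\pi iux}\,dx.
\]
Multiplying by $y^{k/2}$ and maximizing over $y$ gives $h(u)|c_u(f)|\leq B\,h(1/N)$, that is,
\[
|c_u(f)|\leq B\,(Nu)^{k/2}.
\]
This settles the case $\ell=c_{m,\mu}$.

The group $D(\Lambda)=L^\vee/L$ is generated by $2k-4$ elements, so $r\sigma=\mu$ has at most $r^{2k-4}$ solutions. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{r\sigma=\mu}c_{m/r^2,\sigma}(f)\Big|\leq r^{k-2}B\,(Nm/r^2)^{k/2}=r^{-2}B\,(Nm)^{k/2}.
\]
The sum of $r^{-2}$ over squarefree $r$ is $\zeta(2)/\zeta(4)=15/\pi^2$, which settles the case $\ell=c^*_{m,\mu}$.
\end{proof}

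We can now prove the theorem on the side of modular forms.

\begin{proposition}\label{prop:dual}
Suppose that $F\in\Mod$ satisfies $c_{m,\mu}(F)\geq0$ for all $(m,\mu)\in I$ with $m\leq\Omega$. Then $c_{m,\mu}(F)\geq0$ and $c^*_{m,\mu}(F)\geq0$ for all $(m,\mu)\in I$ with $m>\Omega$.
\end{proposition}

\begin{proof}
Write $F=f-sE$ with $f$ a cusp form. Let $t$ be any real number such that $f-tE$ is nonnegative. Lemma \ref{lem:positive}, applied to $f-tE$ and to $-E$, gives $t\geq0$ and
\[
\|f\|\leq\|f-tE\|+t\|E\|\leq4t\sqrt D\,(4/3)^{k/2}.
\]
By Lemmas \ref{lem:Eis} and \ref{lem:Hecke}, for all $(m,\mu)\in I$ and $\ell\in\{c_{m,\mu},c^*_{m,\mu}\}$ we get
\begin{equation}\label{eq:key}
\left|\frac{\ell(f)}{\ell(E)}\right|
\leq\frac{5\,e^{\sqrt3\pi/N}N^{k/2}}{2\,\kappa\,m^{k/2-1}}\,\|f\|
\leq t\,\Big(\frac{\Omega}{m}\Big)^{k/2-1}.
\end{equation}
The last step is the definition \eqref{eq:Omega} of $\Omega$.

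Consider the ratios $\rho_{m,\mu}=c_{m,\mu}(f)/c_{m,\mu}(E)$. They tend to $0$ as $m\to\infty$, by the first inequality in \eqref{eq:key}, which holds for every cusp form. So their supremum $t_0$ over $I$ is finite. Since $c_{m,\mu}(E)<0$, we have
\begin{equation}\label{eq:ratio}
c_{m,\mu}(f-tE)\geq0\quad\Longleftrightarrow\quad\rho_{m,\mu}\leq t.
\end{equation}
In particular $f-t_0E$ is nonnegative, and \eqref{eq:key} holds with $t=t_0$.

We claim that $t_0=\rho_{m,\mu}$ for some $(m,\mu)\in I$ with $m\leq\Omega$. If $f=0$, take $(m,\mu)=(1,0)$. If $f\neq0$, then $t_0>0$ by \eqref{eq:key}, so the supremum is attained at some $(m,\mu)$. For this index \eqref{eq:key} gives $t_0\leq t_0(\Omega/m)^{k/2-1}$, and hence $m\leq\Omega$ because $k>2$.

The claim, the hypothesis on $F$, and \eqref{eq:ratio} imply that $t_0\leq s$. Thus $F$ is itself nonnegative, and \eqref{eq:key} holds with $t=s$. For $m>\Omega$ and $\ell\in\{c_{m,\mu},c^*_{m,\mu}\}$ we conclude that $\ell(F)=\ell(f)+s|\ell(E)|\geq0$.
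\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal{C}\subset(\Mod)^\vee$ be the cone spanned over $\Q_{\geq0}$ by the finitely many $c_{m,\mu}$ with $0<m\leq\Omega$. By Farkas' lemma, a functional lies in $\mathcal{C}$ as soon as it is nonnegative at every $F$ at which these generators are nonnegative. Proposition \ref{prop:dual} therefore shows that $\mathcal{C}$ contains $c_{m,\mu}$ and $c^*_{m,\mu}$ for all $m>\Omega$.

Now apply $\varphi$. For $m>\Omega$, both $H_{-m,\mu}$ and $P_{-m,\mu}$ are nonnegative rational combinations of the $H_{-m',\mu'}$ with $0<m'\leq\Omega$. This proves (1). By the first formula in \eqref{eq:HP}, each such $H_{-m',\mu'}$ is a sum of divisors $P_{-m'',\mu''}$ with $0<m''\leq\Omega$. This proves (2).
\end{proof}

\begin{remark}\label{rem:oneU}
Suppose that $\Lambda$ splits off only one hyperbolic plane, as in \cite[Theorem 3.4]{BBFW26}. For $p\nmid D$, the lattice $\Lambda_p$ is even unimodular of rank at least $5$. It therefore still splits off two hyperbolic planes over $\Z_p$, and the local bound $1-p^{-2}$ in Lemma \ref{lem:Eis} is unchanged. For $p\mid D$, the same argument with $a,b\in\Z_p$ gives the bound $1-p^{-1}$. The only other use of the second plane in Proposition \ref{prop:dual} is the estimate for $c^*_{m,\mu}(f)$. Hence the cone spanned by all $c_{m,\mu}$ with $(m,\mu)\in I$ is spanned by those with $m\leq\Omega$, provided that the constant $10$ in \eqref{eq:Omega} is replaced by $10\prod_{p\mid D}(1-p^{-1})^{-1}$. Part (1) of Theorem \ref{thm:main} holds with the same change.
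\end{remark}

\subsection{Moduli of K3 surfaces}\label{ss:K3}
For $\mathcal{F}_{2d}$ we have $k=21/2$, $D=2d$, and level $N=4d$. The table compares \eqref{eq:Omega} with the integer parts of the bounds for the NL cone listed in \cite[Section 3]{BBFW26}.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$&1&2&3&4&5&6&7&8&9&10\\
\hline
Formula \eqref{eq:Omega}&7&15&26&38&52&67&84&101&119&139\\
\hline
\cite{BBFW26}&133&102&111&111&120&131&120&125&144&141\\
\hline
\end{tabular}
\medskip
\end{center}

\subsection{Hyperk\"ahler fourfolds of generalized Kummer type}\label{ss:Kum}
Let $\Lambda=U^{\oplus2}\oplus\langle-2\rangle\oplus\langle-6\rangle$, and let $\ell_*$ and $\delta_*$ be the standard generators of the discriminant groups of the last two summands. By \cite[Section 4.2]{BBFW26}, the variety $X$ is the period space $\mathcal{M}^1_{\mathrm{Kum}_2,2}$ of $\mathrm{Kum}_2$-type fourfolds with a polarization of degree $2$ and divisibility $1$. The bound obtained there is out of computational reach for this lattice. On the basis of a computation with all $m\leq10000$, the authors conjecture that
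\[
\Eff^{NL}\big(\mathcal{M}^1_{\mathrm{Kum}_2,2}\big)=\big\langle P_{-\frac1{12},\delta_*},\,P_{-\frac14,\ell_*}\big\rangle_{\Q_{\geq0}}.
\]
Here $k=3$ and $D=N=12$, so \eqref{eq:Omega} gives
\[
\Omega=\Big\lceil\big(1920\,\pi^{-3}e^{\sqrt3\pi/12}\big)^2\Big\rceil<9500.
\]
Granting their computation, which we have not repeated, Theorem \ref{thm:main} proves the conjectured equality.

\end{document}
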